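\documentclass[runningheads,envcountsame]{llncs}
\usepackage{amsmath,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\Cy}{\mathcal{C}}
\newcommand{\SB}{\mathcal{SB}}
\newcommand{\RB}{\mathcal{RB}}
\DeclareMathOperator{\rc}{rc}

\title{Completeness by Recurrences: A Short Proof for Size and Runtime Bounds of Integer Loops}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Completeness by Recurrences}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Lommen and Giesl proved that polynomial runtime bounds and finite size bounds are computable for every terminating \emph{periodic rational solvable} loop, and that the size bounds are polynomial if no eigenvalue has absolute value greater than $1$.
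We give a short, self-contained proof of this theorem.
Both bounds are read off from one linear recurrence, by explicit formulas that rest on a generalization of the identity $(n-j)\binom{n}{j}=(j+1)\binom{n}{j+1}$.
The proof needs no Jordan normal forms, loop transformations, or poly-exponential closed forms, and the algorithm uses only rational arithmetic.
We also derive the corresponding completeness results for integer programs.
\end{abstract}

\section{Introduction}

Resource analysis of general integer programs is necessarily incomplete (see, e.g., \cite{BEFFG16,KoAT26}).
For several classes of loops, however, there are procedures that always decide termination or always find a bound, e.g., \cite{FG19,FHG20,HFG20,LG23,LMG24}.
This paper concerns the theorem of Lommen and Giesl \cite[Thm.~23]{LG23} on \emph{periodic rational solvable (prs)} loops.
If such a loop terminates, then one can compute a polynomial bound on its number of iterations and finite bounds on the absolute values of its variables.
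For \emph{unit} prs loops, the latter bounds are polynomial too.

The proof in \cite{LG23} and in its extended version \cite{LMG24} reduces the problem twice to triangular weakly non-linear (twn) loops.
For the runtime, the loop is chained and conjugated into Jordan normal form over $\QQ$, and then the runtime theorem for twn-loops \cite{HFG20} is applied.
That theorem in turn computes poly-exponential closed forms \cite{FG19} and thresholds beyond which one term $n^a b^n$ dominates another.
For the sizes, a second conjugation over the algebraic numbers yields a second closed form, and a further induction handles unit loops.

We show that these steps can be avoided.
Consider the leading example of \cite{LG23}:
\begin{equation}\label{loop}
\begin{array}{l}
\textbf{while } (x_3>0) \textbf{ do}\\
\quad (x_1,x_2,x_3,x_4)\leftarrow(3x_1+2x_2,\;-5x_1-3x_2,\;x_3-1,\;x_4+x_3^2)
\end{array}
\end{equation}
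If we record a variable at every fourth iteration, then the fourth differences of the resulting sequence vanish.
So the sequence has the form $\sum_{j<4}a_j\binom{n}{j}$, where the \emph{integers} $a_j$ depend polynomially on the initial values.
The ratio of $\binom{n}{j+1}$ to $\binom{n}{j}$ grows linearly in $n$.
Hence the last non-zero $a_j$ determines the sign as soon as $n$ exceeds a constant multiple of $\sum_j|a_j|$.
A guard that has not failed by then never fails, which bounds the runtime.
The same sum also bounds the sizes.

Our main observation is that this argument works for \emph{every} prs loop, even when the variables grow exponentially.
One takes weighted differences $u(n+1)-\lambda\cdot u(n)$ and uses the weights $\lambda$ \emph{in increasing order}.

\paragraph*{Structure}
Sect.~\ref{sec:bounds} obtains runtime and size bounds from a recurrence.
Sect.~\ref{sec:solvable} finds such a recurrence for every prs loop, which yields the main theorem (Thm.~\ref{thm:main}).
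Sect.~\ref{sec:programs} extends it to integer programs, and Sect.~\ref{sec:conclusion} concludes and discusses related work.
The proofs are given in full in App.~\ref{app:proofs}.

\section{Size and Runtime Bounds by Recurrences}\label{sec:bounds}

The goal of this section is Thm.~\ref{thm:bounds}, which gives both bounds explicitly.
We first recall the setting of \cite{LG23}.
Let $\VV=\{x_1,\ldots,x_d\}$ with $d\geq1$.
A \emph{loop} $(\varphi,\eta)$ has an \emph{update} $\eta:\VV\to\ZZ[\VV]$ and a \emph{guard} $\varphi$, which combines inequations $g>0$ with $g\in\QQ[\VV]$ by $\wedge$ and $\vee$.
Let $\GG$ be the set of these polynomials $g$.
After multiplying them by positive integers, we may assume $\GG\subseteq\ZZ[\VV]$.

For a polynomial $f$, we obtain $\eta f$ by substituting $\eta(x)$ for each variable $x$.
Thus $\eta$ is a linear operator on $\CC[\VV]$, and so is every polynomial in $\eta$.
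For instance, $(\eta^p-\lambda)f=\eta^pf-\lambda\cdot f$.
All these operators commute.
A \emph{state} is a map $\sigma:\VV\to\ZZ$, and $|\sigma|$ is the state $x\mapsto|\sigma(x)|$.
States and updates are applied to expressions and formulas by substitution, so $\sigma(\eta^t f)$ is the value of $f$ after $t$ updates.
The polynomial $|f|$ results from $f$ by replacing all coefficients by their absolute values.
Hence $|\sigma(f)|\leq|\sigma|(|f|)$.
Throughout, $0\in\NN$ and $0^0=1$.

\begin{definition}[Runtime and Size Bounds \cite{LG23}]
\emph{Bounds} are the expressions built from $\NN\cup\{\omega\}$ and $\VV$ by sums, products, and exponentials $b\mapsto e^b$ with a base $e\in\NN$.
A bound is \emph{finite} if it does not contain $\omega$, and \emph{polynomial} if it contains no exponential either.
The \emph{runtime} of $(\varphi,\eta)$ on $\sigma$ is
\[
\rc(\sigma)=\inf\{t\in\NN\mid\sigma(\eta^t\varphi)\text{ is false}\},\qquad\text{where }\inf\varnothing=\omega.
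\]
The loop \emph{terminates} if $\rc(\sigma)<\omega$ for all $\sigma$.
A bound $\rho$ is a \emph{runtime bound} if $\rc(\sigma)\leq|\sigma|(\rho)$ for all $\sigma$.
A map $\SB$ from $\VV$ to bounds is a \emph{size bound} if $|\sigma(\eta^tx)|\leq|\sigma|(\SB(x))$ for all $x\in\VV$, all $\sigma$, and all $t\leq\rc(\sigma)$.
\end{definition}

The only property of a loop that we use in this section is the following.

\begin{definition}[Natural Recurrence]\label{def:rec}
Let $p,k\geq1$, let $\lambda_0\leq\ldots\leq\lambda_{k-1}$ be natural numbers, and let
\[
\Delta_j=\prod_{0\leq i<j}(\eta^p-\lambda_i)\qquad\text{for }0\leq j\leq k.
\]
Then $(p;\lambda_0,\ldots,\lambda_{k-1})$ is a \emph{natural recurrence} of the loop if $\Delta_kf=0$ for all $f\in\VV\cup\GG$.
We write $\Lambda=\max\{1,\lambda_{k-1}\}$ and $f_{r,j}=\eta^r\Delta_jf\in\ZZ[\VV]$ for $0\leq r<p$.
\end{definition}

\begin{example}\label{ex:rec}
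The loop \eqref{loop} has the natural recurrence $(4;1,1,1,1)$.
Indeed, $\Delta_1x_1=\Delta_1x_2=0$ and $\Delta_1x_3=-4$.
Moreover, $\Delta_1x_4=4x_3^2-12x_3+14$, $\Delta_2x_4=-32x_3+112$, and $\Delta_3x_4=128$.
\end{example}

For the rest of this section, we fix a loop and a natural recurrence of it.
The role of the binomial coefficients is taken by natural numbers $c_j(n)$ for $0\leq j<k$.
They are defined by $c_0(0)=1$, $c_j(0)=0$ for $j>0$, and the weighted Pascal rule
\begin{equation}\label{pascal}
c_j(n+1)=\lambda_j\,c_j(n)+c_{j-1}(n),\qquad\text{where }c_{-1}(n)=0.
\end{equation}
Part (a) of the next lemma is classical \cite{Put66,EH98}.
The key to our proof is part (c).
If all $\lambda_j$ are $1$, then $c_j(n)=\binom{n}{j}$ and (c) is an equality.

\begin{lemma}[Newton Expansion]\label{lem:newton}
For all $n\in\NN$ we have
\begin{enumerate}[(a)]
\item $\eta^{pn+r}f=\sum_{j<k}c_j(n)\,f_{r,j}$ for $f\in\VV\cup\GG$ and $0\leq r<p$,
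\item $c_j(n)\leq n^j\Lambda^n$ for $0\leq j<k$,
\item $(n-j)\,c_j(n)\leq(j+1)\,\Lambda\,c_{j+1}(n)$ for $0\leq j<k-1$.
\end{enumerate}
\end{lemma}

\begin{example}
Consider the loop with the guard $x_1>0\wedge x_2-x_1>0$ and the update $(x_1,x_2)\leftarrow(3x_1,2x_2)$.
Its natural recurrence $(1;2,3)$ gives $c_0(n)=2^n$ and $c_1(n)=3^n-2^n$, and we have $\eta^n(x_2-x_1)=c_0(n)\cdot(x_2-x_1)-c_1(n)\cdot x_1$.
The order of the weights matters.
In the opposite order we would get $c_0(n)=3^n$ and the same $c_1(n)$, so (c) would fail.
\end{example}

By (c), each $c_j(n)$ outgrows its predecessor by a factor that is at least linear in $n$.
So in an integer combination of these numbers, the last non-zero coefficient soon decides the sign.

\begin{lemma}[Stable Signs]\label{lem:sign}
Let $a_0,\ldots,a_{k-1}\in\ZZ$, let $A\geq\sum_j|a_j|$, and let $n\geq k-1+k\Lambda A$.
Then $\sum_j a_jc_j(n)>0$ iff there is an $m$ with $a_m>0$, $\lambda_m>0$, and $a_j=0$ for all $j>m$.
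\end{lemma}

The latter condition does not mention $n$.
Thus the truth value of the guard is periodic from an explicit point on, and a terminating run must stop within one period of that point.
The size bound follows from Lemma~\ref{lem:newton}\,(a) and (b).

\begin{theorem}[Bounds for Loops with Natural Recurrences]\label{thm:bounds}
\begin{enumerate}[(a)]
\item Every state $\sigma$ with $\rc(\sigma)<\omega$ satisfies $\rc(\sigma)<|\sigma|(R)$, where
\[
R=p\cdot k\cdot(1+\Lambda\cdot B)\qquad\text{and}\qquad B=\sum_{g\in\GG}\,\sum_{r<p}\,\sum_{j<k}|g_{r,j}|.
\]
So if the loop terminates, then $R$ is a polynomial runtime bound.
\item If $\rho$ is any finite runtime bound, then
\[
\SB(x)=\Lambda^{\rho}\cdot\sum_{r<p}\,\sum_{j<k}|x_{r,j}|\cdot\rho^j
\]
is a finite size bound.
The factor $\Lambda^\rho$ is omitted if $\Lambda=1$.
\end{enumerate}
\end{theorem}

\begin{example}
For the recurrence of Ex.~\ref{ex:rec}, we have $B=\sum_{r<4}(x_3+r+4)=4x_3+22$ and $R=64x_3+368$.
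With $\rho=R$, we get $\SB(x_1)=8x_1+4x_2$ and a cubic bound $\SB(x_4)$.
These bounds have the same degrees as those in \cite{LG23}, but larger constants.
\end{example}

\section{Recurrences for Solvable Loops}\label{sec:solvable}

It remains to compute a natural recurrence for each prs loop, with $\Lambda=1$ for unit prs loops.

\begin{definition}[Solvable and PRS Loops \cite{RK04,KBCR19,LG23}]
A loop $(\varphi,\eta)$ is \emph{solvable} if $\VV$ can be partitioned into vectors $\vec{v}_1,\ldots,\vec{v}_s$ of variables such that $\eta(\vec{v}_i)=A_i\,\vec{v}_i+\vec{q}_i$ for all $i$.
Here, $A_i$ is a square integer matrix and $\vec{q}_i$ is a vector of integer polynomials in the variables of $\vec{v}_1,\ldots,\vec{v}_{i-1}$.
The \emph{eigenvalues} of the loop are those of $A_1,\ldots,A_s$.
It is a \emph{prs loop} if there is an integer $q\geq1$ with $\mu^q\in\QQ$ for all eigenvalues $\mu$.
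It is a \emph{unit} prs loop if, in addition, they all satisfy $|\mu|\leq1$.
\end{definition}

In suitable coordinates, a solvable update maps each monomial to a multiple of itself plus smaller monomials.
So factors of the form $\eta^p-\lambda$ can remove leading monomials one after the other.
These coordinates only serve to prove the following lemma and are never computed.

\begin{lemma}[Recurrences for Solvable Loops]\label{lem:solvable}
For every solvable loop and every $p\geq1$, there is a monic $Q\in\CC[z]$ such that $Q(\eta^p)f=0$ for all $f\in\VV\cup\GG$ and every root of $Q$ is a (possibly empty) product of $p$-th powers of eigenvalues.
\end{lemma}

Let $M_p$ be the monic polynomial of least degree with $M_p(\eta^p)f=0$ for all $f\in\VV\cup\GG$.
Our algorithm computes $M_1,M_2,\ldots$ by Gaussian elimination until it finds one whose roots are all in $\NN$.
It sorts these roots, with multiplicities, and returns the bounds of Thm.~\ref{thm:bounds} with $\rho=R$.
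It does not need to know the partition, the eigenvalues, or $q$.

\begin{theorem}[Completeness for Terminating PRS Loops {\cite[Thm.~23]{LG23}}]\label{thm:main}
There is an algorithm that computes a polynomial runtime bound and a finite size bound for any terminating prs loop.
If the loop is a unit prs loop, then the computed size bound is polynomial.
\end{theorem}

\begin{example}
The loop \eqref{loop} is a unit prs loop with the blocks $(x_1,x_2)$, $(x_3)$, $(x_4)$ and the eigenvalues $\pm\mathrm{i}$ and $1$.
The algorithm rejects $M_1=M_3=(z^2+1)(z-1)^4$ and $M_2=(z+1)(z-1)^4$.
It accepts $M_4=(z-1)^4$, which gives the recurrence of Ex.~\ref{ex:rec}.
\end{example}

\section{Completeness for Integer Programs}\label{sec:programs}

We now deduce the results of \cite{LG23} on programs with several consecutive loops.
An \emph{integer program} has finitely many locations, including an initial location $\ell_0$, and a finite set $\TT$ of \emph{transitions} $(\ell,\varphi,\eta,\ell')$ with $\ell'\neq\ell_0$.
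If $\sigma(\varphi)$ holds, then such a transition allows a step from $(\ell,\sigma)$ to $(\ell',\sigma')$, where $\sigma'(x)=\sigma(\eta x)$.
A \emph{run} is a sequence of steps starting in some $(\ell_0,\sigma_0)$.
The program \emph{terminates} if all runs are finite, and it is \emph{linear} if all its polynomials have degree at most $1$.

A \emph{runtime bound} for the program consists of bounds $\RB(\tau)$ for $\tau\in\TT$ such that every run from $(\ell_0,\sigma_0)$ uses $\tau$ at most $|\sigma_0|(\RB(\tau))$ times.
A \emph{size bound} consists of bounds $\SB(\tau,x)$ such that in these runs, the absolute value of $x$ is at most $|\sigma_0|(\SB(\tau,x))$ after every use of $\tau$.

\begin{definition}[Simple Integer Program \cite{LG23}]
A \emph{component} is a non-empty set of transitions that forms a strongly connected graph.
It is a \emph{simple cycle} if it consists of transitions $(\ell_i,\varphi_i,\eta_i,\ell_{i+1})$ for $1\leq i\leq m$, where $\ell_1,\ldots,\ell_m$ are distinct and $\ell_{m+1}=\ell_1$.
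An \emph{entry} of a component is one of its locations that is the target of a transition outside the component.
A program is \emph{simple} if every component is a simple cycle, and for each of its entries $\ell$ and each state $\sigma$, some run leads from $(\ell_0,\sigma)$ to $(\ell,\sigma)$.
\end{definition}

\emph{Chaining} a simple cycle at $\ell_1$ gives the loop with the update $\eta_1\cdots\eta_m$ and the guard $\bigwedge_{i}\eta_1\cdots\eta_{i-1}\varphi_i$.
One iteration of this loop is one round through the cycle.
The cycle \emph{corresponds} to each loop obtained by chaining it at one of its locations.\footnote{\label{fn}The definition in \cite{LG23} also permits restricting the loop to a subset $\VV'\subseteq\VV$ that contains the variables of the guard and is closed under the update. We prove (a) and (b) of Thm.~\ref{thm:programs} for this case as well. In (c), the hypothesis has to cover all variables, as shown by $\textbf{while }(x>0)\textbf{ do }(x,y)\leftarrow(x-1,2y)$ with $\VV'=\{x\}$.}

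A run of a simple program never returns to a cycle that it has left.
So it suffices to compose the bounds of Thm.~\ref{thm:main} a fixed number of times.
For termination, note that the condition in Lemma~\ref{lem:sign} is a formula of linear arithmetic in the $a_j$.

\begin{theorem}[Completeness for Simple Programs {\cite[Thm.~45]{LG23}}]\label{thm:programs}
Consider simple integer programs in which every simple cycle corresponds to a prs loop.
\begin{enumerate}[(a)]
\item For linear programs of this kind, termination is decidable.
\item If all these loops terminate, then one can compute finite runtime and size bounds.
\item If they are terminating unit prs loops, then one can compute polynomial runtime and size bounds.
\end{enumerate}
\end{theorem}

\section{Conclusion and Related Work}\label{sec:conclusion}

\paragraph*{Conclusion}
We proved the completeness theorem for prs loops in three steps:
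\begin{enumerate}[(a)]
\item Removing leading monomials yields a recurrence (Lemma~\ref{lem:solvable}), whose roots are natural numbers for a suitable $p$.
\item If the roots are sorted, then each coefficient $c_j(n)$ of the Newton expansion outgrows the previous one (Lemma~\ref{lem:newton}).
\item Hence signs stabilize at an explicit point (Lemma~\ref{lem:sign}), and the expansion gives both bounds (Thm.~\ref{thm:bounds}).
\end{enumerate}
Apart from elementary linear algebra, the proof of Thm.~\ref{thm:main} only uses that the lexicographic order on $\NN^d$ is a well-order and that rational algebraic integers are integers.
One inequality covers both equal and distinct roots.
The expansion holds for all $n\geq0$, so the eigenvalue $0$ needs no start values.
We did not optimize constants, and we do not treat the logarithmic bounds that \cite{LMG24} adds for a subclass of prs loops.

\paragraph*{Related Work}
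Thms.~\ref{thm:main} and~\ref{thm:programs} are due to Lommen and Giesl \cite{LG23}, as is the idea of inserting a runtime bound into a monotone estimate for the iterated update.
Bounding the runtime by the point where the guard stabilizes goes back to Hark, Frohn, and Giesl \cite{HFG20} and was refined in \cite{LMG22,LMG24}.
Their bound for twn-loops also holds for each terminating input.
Our Lemmas~\ref{lem:newton} and~\ref{lem:sign} replace their closed forms and monotonicity thresholds.
Deciding termination via eventual signs follows \cite{FG19,FHG20}, and passing to a power of the update to handle periodic rational eigenvalues follows \cite{KBCR19,LG23}.
Lemma~\ref{lem:solvable} is a form of the known fact that solvable updates can be linearized \cite{OBP16} (see also \cite{RK04}).

Lemma~\ref{lem:newton}\,(a) is Newton interpolation for $z^n$.
For matrices, it is the discrete version of Putzer's algorithm \cite{Put66,EH98}.
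The $c_j(n)$ are Comtet's generalized Stirling numbers \cite{Com72}, and we claim no priority for the elementary inequalities about them.
For the eigenvalue $1$, iterated differences of the guard are used as nested ranking functions in \cite{LH18}, and such ranking functions imply linear runtime bounds \cite{BG17}.
Weighted differences also serve as positivity certificates for recurrences \cite{Hag26}.
Our contribution is to show that the sorted expansion, together with Lemma~\ref{lem:newton}\,(c), gives the whole completeness theorem directly.

\appendix
\section{Proofs}\label{app:proofs}

\subsection{Proof of Lemma~\ref{lem:newton}}

We use induction on $n$.
For $n=0$, all three claims are immediate from the values $c_j(0)$.
Assume that they hold for $n$.
\begin{enumerate}[(a)]
\item By Def.~\ref{def:rec}, $\eta^pf_{r,j}=\lambda_jf_{r,j}+f_{r,j+1}$ and $f_{r,k}=0$.
So applying $\eta^p$ to the claim for $n$ turns the coefficient of $f_{r,j}$ into $\lambda_jc_j(n)+c_{j-1}(n)=c_j(n+1)$.

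\item We have $c_0(n+1)=\lambda_0^{n+1}\leq\Lambda^{n+1}$.
For $j\geq1$, \eqref{pascal} gives $c_j(n+1)\leq(n^j+n^{j-1})\,\Lambda^{n+1}\leq(n+1)^j\,\Lambda^{n+1}$.

\item We use the induction hypothesis for $j$ and for $j-1$, where the latter reads $0\leq0$ if $j=0$.
Since $\lambda_j\leq\lambda_{j+1}\leq\Lambda$, we obtain
\begin{align*}
&(n+1-j)\,c_j(n+1)\\
&\quad=\lambda_j\,(n-j)\,c_j(n)+\lambda_j\,c_j(n)+(n-(j-1))\,c_{j-1}(n)\\
&\quad\leq\lambda_{j+1}\,(j+1)\,\Lambda\,c_{j+1}(n)+\Lambda\,c_j(n)+j\,\Lambda\,c_j(n)\\
&\quad=(j+1)\,\Lambda\,c_{j+1}(n+1).\tag*{$\square$}
\end{align*}
\end{enumerate}

\subsection{Proof of Lemma~\ref{lem:sign}}

The claim is clear if all $a_j$ are $0$.
Otherwise, let $a_m$ be the last non-zero coefficient.
Then $A\geq|a_m|\geq1$ and $n>m$.
For $j<m$ we have $n-j\geq(j+1)\Lambda A$, so Lemma~\ref{lem:newton}\,(c) gives $A\,c_j(n)\leq c_{j+1}(n)$.
As $A\geq1$, this implies $A\,c_j(n)\leq c_m(n)$ for all $j<m$.
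Hence
\[
\Bigl|\sum_{j<m}a_jc_j(n)\Bigr|\leq\frac{A-1}{A}\cdot c_m(n).
\]
Since $|a_m|\geq1$, the sum $\sum_ja_jc_j(n)$ has the same sign as $a_mc_m(n)$, where both are $0$ if $c_m(n)=0$.

It remains to see that $c_m(n)>0$ iff $\lambda_m>0$.
If $\lambda_m\geq1$, then \eqref{pascal} yields $c_m(n)\geq c_m(m)\geq c_0(0)=1$.
If $\lambda_m=0$, then $\lambda_0=\ldots=\lambda_m=0$, and \eqref{pascal} yields $c_m(n)=c_0(n-m)=0$.
\qed

\subsection{Proof of Thm.~\ref{thm:bounds}}

\begin{enumerate}[(a)]
\item Let $A=|\sigma|(B)$ and $N=k-1+k\Lambda A$.
For $g\in\GG$ and $r<p$, Lemma~\ref{lem:newton}\,(a) gives $\sigma(\eta^{pn+r}g)=\sum_ja_jc_j(n)$, where the integers $a_j=\sigma(g_{r,j})$ satisfy $\sum_j|a_j|\leq A$.
By Lemma~\ref{lem:sign}, for every $n\geq N$, each inequation $g>0$ has the same truth value after $pn+r$ updates as after $pN+r$ updates.
The same then holds for the guard.
So if the guard is ever false, then it is false after fewer than $p\,(N+1)=|\sigma|(R)$ updates.

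\item Let $t=pn+r\leq\rc(\sigma)$ with $0\leq r<p$.
By Lemma~\ref{lem:newton}\,(a) and (b),
\[
|\sigma(\eta^tx)|\leq\Lambda^n\sum_{j<k}|\sigma|(|x_{r,j}|)\cdot n^j.
\]
This is at most $|\sigma|(\SB(x))$, because $n\leq t\leq|\sigma|(\rho)$.
\qed
\end{enumerate}

\subsection{Proof of Lemma~\ref{lem:solvable}}

For each block, choose an invertible complex matrix $P_i$ such that $P_iA_iP_i^{-1}$ is lower triangular.
Let $y_1,\ldots,y_d$ be the entries of $P_1\vec{v}_1,\ldots,P_s\vec{v}_s$, in this order.
Then $\CC[\VV]=\CC[y_1,\ldots,y_d]$ and
\[
\eta y_i=\mu_iy_i+h_i,\qquad\text{where $\mu_i$ is an eigenvalue and }h_i\in\CC[y_1,\ldots,y_{i-1}].
\]
Order the monomials $y^e=y_1^{e_1}\cdots y_d^{e_d}$ lexicographically, comparing $e_d$ first.
This is a well-order that is compatible with multiplication, and all monomials of $h_i$ are smaller than $y_i$.
Hence $\eta y^e=\prod_i(\mu_iy_i+h_i)^{e_i}$ equals $\mu^ey^e$ plus a combination of smaller monomials, where $\mu^e=\prod_i\mu_i^{e_i}$.
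By iteration, $\eta^py^e$ equals $(\mu^e)^py^e$ plus a combination of smaller monomials.

So if $y^e$ is the largest monomial of $f\neq0$, then $(\eta^p-(\mu^e)^p)f$ contains only smaller monomials.
Repeating this step reaches $0$ after finitely many factors, since the order is a well-order.
Let $Q$ be the product of the factors $z-(\mu^e)^p$ obtained in this way for all $f\in\VV\cup\GG$.
\qed

\subsection{Proof of Thm.~\ref{thm:main}}

By Lemma~\ref{lem:solvable}, $M_p$ exists for every $p$, and division with remainder shows that it divides $Q$.
So its roots are products of $p$-th powers of eigenvalues.
Its coefficients are those of the first linear dependency among the tuples $(\eta^{pn}f)_{f\in\VV\cup\GG}$ for $n=0,1,\ldots$\,
These are tuples of integer polynomials, so Gaussian elimination over $\QQ$ computes $M_p$.
The rational root test decides whether all its roots are in $\NN$.

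Let $\mu^q\in\QQ$ for all eigenvalues $\mu$.
Eigenvalues of integer matrices are algebraic integers, so $\mu^q\in\ZZ$ and $\mu^{2q}\in\NN$.
Thus the search stops at some $p\leq2q$, and the sorted roots of $M_p$ form a natural recurrence.
Thm.~\ref{thm:bounds} now gives the polynomial runtime bound $R$ and, with $\rho=R$, a finite size bound.
For a unit prs loop, all roots of $M_p$ have absolute value at most $1$.
Hence $\Lambda=1$, and the size bound is polynomial.
\qed

\subsection{Proof of Thm.~\ref{thm:programs}}

For each simple cycle $\Cy$, fix a location $\ell_\Cy$ at which chaining gives a prs loop $L_\Cy$ (a unit prs loop in (c)).
To find one, try all locations and all partitions of the variables for $q=1,2,\ldots$, until the loop is solvable and all eigenvalues of the $A_i^q$ are integers (in (c): lie in $\{-1,0,1\}$).
Termination of $L_\Cy$ does not depend on the choice of $\ell_\Cy$, since an infinite sequence of steps in $\Cy$ visits all its locations.

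In a run, a transition that lies on no simple cycle occurs at most once.
Moreover, the steps in a cycle $\Cy$ are consecutive.
Indeed, $\Cy$ and the transitions used between two such steps form a component, which is a simple cycle and therefore equals $\Cy$.
For the same reason, different simple cycles are disjoint.

\paragraph*{Part (a).}
An infinite run eventually stays in a cycle $\Cy$, which it reached at an entry.
Then $L_\Cy$ does not terminate.
Conversely, suppose that $\Cy$ has an entry $\ell$ and $L_\Cy$ does not terminate.
Then some $(\ell,\sigma)$ starts an infinite sequence of steps in $\Cy$, and $(\ell,\sigma)$ is reachable from $(\ell_0,\sigma)$.
So it suffices to decide termination of linear prs loops $(\varphi,\eta)$.

The computation of a natural recurrence in the proof of Thm.~\ref{thm:main} does not rely on termination.
For $r<p$, let $\psi_r$ result from $\varphi$ by replacing each $g>0$ by
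\[
\bigvee_{m<k,\ \lambda_m>0}\Bigl(g_{r,m}>0\;\wedge\bigwedge_{m<j<k}g_{r,j}=0\Bigr).
\]
By Lemmas~\ref{lem:newton}\,(a) and~\ref{lem:sign}, a state $\sigma$ satisfies $\bigwedge_{r<p}\psi_r$ iff $\sigma(\eta^t\varphi)$ holds for all sufficiently large $t$.
Such a state exists iff the loop does not terminate, because we may start the loop in a later state of the sequence.
All $g_{r,j}$ are linear, so satisfiability over $\ZZ$ is decidable (it is a question of Presburger arithmetic).

\paragraph*{Parts (b) and (c).}
The steps of a finite run in a cycle $\Cy$ consist of fewer than $|\Cy|$ single steps, then iterations of $L_\Cy$, and then again fewer than $|\Cy|$ single steps.
So the run splits into at most $K=2\,|\TT|$ \emph{segments}, each of which is a single step or a sequence of iterations of one loop $L_\Cy$.

Let $R_\Cy$ and $\SB_\Cy$ be the bounds of Thm.~\ref{thm:main} for $L_\Cy$.
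Add up all $|\Cy|\cdot R_\Cy$, all $\SB_\Cy(x)$, and all $|\eta x|$, where $x\in\VV$ and $\eta$ ranges over the updates in $\TT$.
Replace every variable in this sum by $z$, add $z+1$, and call the result $\beta(z)$.
Then $\beta$ is monotone.
If a segment starts with all absolute values at most $z$, then its length and all absolute values at its end are at most $\beta(z)$.

Let $b$ result from applying $\beta$ to $x_1+\ldots+x_d$ exactly $K$ times.
Every finite run from $(\ell_0,\sigma_0)$ has at most $K\cdot|\sigma_0|(b)$ steps and ends with absolute values at most $|\sigma_0|(b)$.
So we can take $\RB(\tau)=K\cdot b$ and $\SB(\tau,x)=b$.
These bounds are finite.
In (c), $\beta$ is a polynomial, and hence they are polynomial.

\paragraph*{Loops on a subset $\VV'$ (Footnote~\ref{fn}).}
Here the initial search also ranges over the subsets $\VV'$.
The other variables do not affect the runtime of $L_\Cy$, so (a) is unchanged, and for (b) we only need finite size bounds for them.
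Let $\eta$ be the chained update on all of $\VV$.
Choose an integer $e\geq1$ such that for each $\eta x$, its degree plus the sum of the absolute values of its coefficients is at most $e$.
If all absolute values are at most $w\geq2$, then they are at most $w^e$ after one update, and at most $w^{e^t}\leq2^{w\cdot e^t}$ after $t$ updates.
So we can take $\SB_\Cy(x)=2^{(2+x_1+\ldots+x_d)\cdot e^{R_\Cy}}$.
\qed

\end{document}
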